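\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}

\title{Subspace stabilizers and normalizers of finite linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subspace stabilizer method of Liebeck and Seitz, sharpened by Craven, places a finite linear group inside a larger group with the same invariant subspaces. We show that on a small tensor power the larger group is tightly controlled. Let $E\leq\GL(W)$ be a finite central product of quasisimple groups, none of Lie type in the characteristic of the field. Apart from finitely many choices of simple group, the normalizer of $E$ is the full stabilizer of its invariant subspaces in $(W\otimes W^*)^{\otimes 4}$. With an absolute constant in place of $4$ there are no exceptions. The characteristic, the dimension and the module $W$ are arbitrary. This is a form of Larsen's alternative that holds against every overgroup, rather than just the classical groups, and it describes the almost simple subgroups of classical groups, outside defining characteristic, as stabilizers of structures of bounded degree.
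\end{abstract}

\section{Introduction}

Most families of maximal subgroups of groups of Lie type are defined as stabilizers: of a subspace, a decomposition, a form or a subalgebra. The almost simple subgroups, which for classical groups make up Aschbacher's class $\mc S$ \cite{asch}, are what is left over, and their overgroups are much harder to understand.

Liebeck and Seitz \cite{ls} produce overgroups of such a subgroup $H$ by taking the stabilizer of all $H$-invariant subspaces of the adjoint module. They show that it is infinite once $H$ has a semisimple element of large order. Craven \cite{craven} obtains much better bounds for the minimal modules of exceptional groups, and shows that some bound exists for every module. In the language of \cite{cravenpsl}, $H$ is then a \emph{blueprint} for the module.

These results say that the subspace stabilizer is large. Here we ask how large it can be, uniformly in the dimension. Let $k$ be an algebraically closed field of characteristic $p\geq 0$, let $W$ be a finite-dimensional $k$-vector space, and let $\GL(W)$ act by conjugation on $M=\End(W)=W\otimes W^*$. For $H\leq\GL(W)$ put
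\[ H^{(d)}=\{g\in\GL(W):\text{$g$ stabilizes every $H$-invariant subspace of $M^{\otimes d}$}\}.\]
Notice that $H\leq N$ implies $H^{(d)}\leq N^{(d)}$.

\begin{thm}\label{thm:main}
There are a finite set $\mc F$ of simple groups and an integer $d_0$, both independent of $k$ and $W$, with the following property. Let $E\leq\GL(W)$ be a finite central product of quasisimple groups, none of Lie type in characteristic $p$, and let $N$ be its normalizer in $\GL(W)$. Then $N^{(d)}=N$ if one of the following holds:
\begin{enumerate}
\item $d\geq 4$, and no composition factor of $E/Z(E)$ lies in $\mc F$;
\item $d\geq d_0$.
\end{enumerate}
In particular, if $H$ normalizes $E$ then so does $H^{(d)}$.
\end{thm}

The module $W$ need not be irreducible, or even semisimple. The set $\mc F$ consists of the sporadic groups, $\Alt(m)$ for $m\leq 14$, and groups of Lie type of bounded rank over fields of bounded size.

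Groups of Lie type in characteristic $p$ must be excluded: for fixed $n$ and $d$, the group $\SL_n(q)\leq \SL_n(k)$ is a blueprint for $M^{\otimes d}$ for all large $q$, by \cite[Section 2]{craven}. Also, $4$ cannot be replaced by $1$, since for a complex Weil module of $\Sp_{2m}(3)$ the module $M$ has only two composition factors (see \cite{mmt}).

For the groups that arise in the maximal subgroup problem we get the following.

\begin{cor}\label{cor:quasi}
Let $L$ be a finite quasisimple irreducible subgroup of $\GL(W)$, and put $S=L/Z(L)$.
\begin{enumerate}
\item Suppose that $S$ is not of Lie type in characteristic $p$. Put $d=4$ if $S\notin\mc F$, and $d=d_0$ otherwise. Every overgroup of $L$ with the same invariant subspaces of $M^{\otimes d}$ as $L$ is, modulo scalars, almost simple with socle $S$. For every $G\leq\GL(W)$, the group $N_G(L)$ is the full stabilizer in $G$ of a collection of subspaces of $M^{\otimes d}$.
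\item Suppose that $S$ is of Lie type in characteristic $p\geq 5$. Then $L^{(1)}$ normalizes the product of the simple algebraic groups through which $L$ acts on the Steinberg tensor factors of $W$.
\end{enumerate}
\end{cor}

Part (ii) is easy, and is included to complete the picture. There is also a version for primitive groups.

\begin{cor}\label{cor:prim}
Let $H$ be a finite irreducible primitive subgroup of $\GL(W)$ with no component of Lie type in characteristic $p$. Then $H^{(d_0)}$ normalizes $k^\times F^*(H)$. So does $H^{(4)}$, if no component of $H$ has its simple quotient in $\mc F$.
\end{cor}

The closest earlier result is Guralnick and Tiep's proof of Larsen's conjecture \cite{gt}. It implies that over $\mathbb C$, apart from a few small cases, a finite subgroup of a classical group on $W$ has more invariant subspaces of $M^{\otimes 2}$ than the classical group does; they also prove versions in positive characteristic. Related results are in \cite{mmt,mrt}. These papers compare a finite group with one particular overgroup, and for that comparison they are sharper than Theorem \ref{thm:main}. The point of Theorem \ref{thm:main} is that it deals with all overgroups, finite or not, without needing to know what they are. Corollary \ref{cor:prim} is a linear counterpart of the theorem that a primitive permutation group and its $6$-closure have the same socle (see \cite{ps}).

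There are two things that we do not achieve. We do not know whether $4$ can be replaced by $2$. Nor do we eliminate any of the remaining candidates for maximal subgroups of $E_7(q)$ and $E_8(q)$, as our results have their force in unbounded dimension.

\medskip

The proof is by hand. It uses the classification of finite simple groups to list the cases, but needs no character tables or bounds on degrees. Let $x$ be a $3$-cycle or a long root element. If $y$ is a conjugate of $x$ under $N^{(4)}$ then $y^{\otimes 4}$ is a linear combination of fourth tensor powers of $N$-conjugates of $x$, and we contract this relation with a linear map that kills all terms but those from one subgroup. Contraction of this kind is familiar from uniqueness theorems for tensor decompositions (see \cite{kruskal}). The work lies in building the linear map, in a way that is valid for every module in every characteristic.

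Section \ref{sec:theory} sets up this argument. Section \ref{sec:practice} constructs the linear maps for alternating groups, for classical groups of large rank, and for groups over large fields. Section \ref{sec:prim} proves the corollaries.

\section{Theory}\label{sec:theory}

Let $E$ and $N$ be as in Theorem \ref{thm:main}, and put $K=N^{(d)}$. Tensoring with the identity matrix embeds $M^{\otimes j}$ in $M^{\otimes d}$ for $j\leq d$, so $K$ stabilizes every $N$-invariant subspace of $M^{\otimes j}$.

It is enough to find, in each component $L$ of $E$, a non-central element all of whose $K$-conjugates lie in $k^\times E$. Indeed, these conjugates and the scalars then generate $k^\times E$. So $K$ normalizes $k^\times E$, and hence its derived subgroup $E$.

For a subset $Z$ of $E$, write $k[Z]$ for its linear span in $M$, and $\mc X$ for the set of its $N$-conjugates.

\begin{defn}
A linear map $\Phi$ from $M^{\otimes j}$ to a vector space \emph{isolates $Z$ in degree $j$} if it is non-zero on $k[Z]^{\otimes j}$, and is zero on $k[Z']^{\otimes j}$ for every $Z'\in\mc X$ other than $Z$.
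\end{defn}

\begin{prop}\label{prop:isolate}
Suppose that $\Phi$ isolates $Z$ in degree $j<d$, and let $g\in K$. After multiplying $g$ on the left by a suitable element of $N$, the following hold for every $z\in Z$, where $y=gzg^{-1}$.
\begin{enumerate}
\item For $1\leq i\leq d-j$, the tensor $y^{\otimes i}$ is a linear combination of tensors $x^{\otimes i}$, with $x$ an $N$-conjugate of $z$ lying in $Z$.
\item Suppose also that $Z$ is a subgroup, that $j=3$, and that $\Phi=\pi_1\otimes\pi_2\otimes\pi_3$, where the kernel of each $\pi_i$ on $k[Z]$ is the set of scalars. Then $y\otimes y$ is a linear combination of the $x\otimes x$ for $x\in Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\tau\in k[Z]^{\otimes j}$ with $\Phi(\tau)\neq 0$. The span of $Ng\tau$ is $K$-invariant, so it contains $\tau$. We may therefore alter $g$ as stated so that $\Phi(g\tau)\neq 0$. In the same way there are scalars $c_n$, almost all zero, with
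\[ g\tau\otimes y^{\otimes i}=\sum_{n\in N}c_n\; n\tau\otimes(nzn^{-1})^{\otimes i}.\]
Apply $\Phi$ to the first $j$ factors, followed by a functional that is non-zero on $\Phi(g\tau)$. Only the terms in which $n$ normalizes $Z$ survive, and (i) follows.

For (ii) we may assume that $y$ is not scalar, and we know that $y\in k[Z]$. Write $y^{\otimes 4}$ as a combination of the $(nzn^{-1})^{\otimes 4}$ and apply $\Phi\otimes 1$. We find scalars $c_x$ such that $y^{\otimes 4}-\sum_{x\in Z}c_xx^{\otimes 4}$ has image zero in $(k[Z]/k1)^{\otimes 3}\otimes k[Z]$. Contract the first two factors with a functional $f$ such that $f(1)=0$ and $f(y)=1$. This gives
\[ y\otimes y-\sum_{x\in Z}c_xf(x)^2\,x\otimes x\in 1\otimes k[Z].\]
The left-hand side is symmetric, so it is a multiple of $1\otimes 1$.
\end{proof}

For root subgroups we have to pass from $k[Z]$ back to $Z$. Let $q$ be a power of a prime $r\neq p$, and fix a non-trivial character $\psi:\F_q\to k^\times$. Suppose that $Z=\{z_t:t\in\F_q\}$ is a copy of the additive group of $\F_q$. Then $W$ is the direct sum of non-zero subspaces $W_a$, for $a$ in some subset $\Omega$ of $\F_q$, with $z_t$ acting on $W_a$ as $\psi(at)$. Thus $k[Z]$ is the algebra of functions on $\Omega$.

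\begin{lem}\label{lem:freiman}
Suppose that one of the following holds:
\begin{enumerate}
\item $\Omega=\F_q$;
\item $q$ is sufficiently large, and $\Omega$ contains a coset of the squares in $\F_q^\times$;
\item $q$ is odd, and $\Omega=\{\theta a^2:a\in\F_q\}$ for some $\theta\neq 0$.
\end{enumerate}
If $y\in k[Z]$ satisfies $y^r=1$, and $y\otimes y$ is a linear combination of the $z_t\otimes z_t$, then $y\in k^\times Z$.
\end{lem}

\begin{proof}
The hypothesis says that $y(a)y(b)$ depends only on $a+b$, for $a,b\in\Omega$. We must show that $y$ is a multiple of an additive character.

In (i) and (ii), for all $s,t\in\F_q$ there is $a$ such that $a$, $a+s$ and $a+s+t$ lie in $\Omega$. (In (ii) with $q$ odd this follows from Weil's bound for character sums.) Hence $s\mapsto y(a+s)/y(a)$ is a well-defined character of $\F_q$, and $y$ is a multiple of it.

In (iii) we may take $\theta=1$ and $y(0)=1$. If $q=3$ or $5$ then $\Omega$ is $\{0,1\}$ or $\{0,\pm1\}$. Here $y(1)$ is an $r$th root of unity, and $y(1)y(-1)=1$ when $q=5$, so we are done.

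Let $q\geq 7$. The function $y(a^2)y(b^2)y(c^2)$ on $\F_q^3$ is invariant under the stabilizer in $\mathrm O_3(q)=2\times\PGL_2(q)$ of each coordinate axis. These stabilizers are distinct maximal subgroups, of the form $2\times D_{2(q\pm1)}$. So, by Witt's theorem, on non-zero vectors the function depends only on $a^2+b^2+c^2$.

Extend $y$ to $\F_q$ by $y(a^2+b^2)=y(a^2)y(b^2)$. Then $y(s+c^2)=y(s)y(c^2)$ whenever $s+c^2\neq 0$. If $s+c^2=0$, choose $b\neq 0$ with $s+b^2\neq 0$. Then
\[y(b^2)=y((s+b^2)+c^2)=y(s)y(b^2)y(c^2),\]
so the same equation holds. As the squares generate $\F_q$ additively, $y$ is a character.
\end{proof}

\section{Practice}\label{sec:practice}

Fix a component $L$ of $E$. In each case we choose $Z\subseteq L$ and isolate it. A member of $\mc X$ either is the image of $Z$ under an automorphism of $L$, or lies in another component and so centralizes $L$. Our maps will visibly kill those of the second kind.

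We place the groups of Lie type with exceptional Schur multipliers in $\mc F$. For the others, the centre has order prime to the defining characteristic $r$, and we identify $r$-subgroups with their unique lifts and images. In the first three subsections $d=4$.

\subsection{Alternating groups}

Let $L$ be $\Alt(m)$ or its double cover, with $m\geq 15$. Write $x_{abc}$ for the element of order $3$ lying over the $3$-cycle $(a\,b\,c)$.

\begin{lem}\label{lem:alt}
If $a,a',b,b',c$ are distinct then $x_{abc}-x_{a'bc}-x_{ab'c}+x_{a'b'c}\neq 0$ in $M$.
\end{lem}

\begin{proof}
Suppose not, and work on a non-trivial composition factor of $W$ for $L$. By conjugation the relation holds for all choices of five points. As $x_{abc}=x_{cab}$, it shows that $\Delta_{aa'}=x_{abc}-x_{a'bc}$ is unchanged when either $b$ or $c$ is changed. So $\Delta_{aa'}$ is independent of the ordered pair $(b,c)$.

It follows that $Y=x_{abc}-x_{acb}$ is unchanged when $a$ is changed, and by cyclic symmetry is independent of the ordered triple. Hence $Y$ is scalar and $Y=-Y$. If $p\neq 2$ then $x_{abc}=x_{abc}^{-1}$, which is absurd.

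If $p=2$ then $Z(L)$ acts trivially, and $Y$ is the projection onto the image of $1-x_{abc}$. So $Y=1$, and $1-x$ is invertible for every $3$-cycle $x$. Now $x_{abc}^{-1}\Delta_{aa'}=1-x_{a'ac}$. Thus every $\Delta_{aa'}$ is invertible, and $x_{abc}$ is independent of $b$. The latter says that $\Delta_{bb'}=0$, a contradiction.
\end{proof}

Let $x=x_{123}$ and $Z=\langle x\rangle$. For $i=1,2,3$ choose $3$-cycles $u_i$ and $v_i$ moving $i$, such that the other twelve points involved are distinct and lie outside $\{1,2,3\}$. With $L$ acting on $M$ by conjugation, put
\[ \Phi=(u_1-1)(v_2-1)\otimes(u_2-1)(v_3-1)\otimes(u_3-1)(v_1-1).\]
By Lemma \ref{lem:alt}, $\Phi(x^{\otimes 3})\neq 0$. If $\Phi$ is non-zero on $k[Z']^{\otimes 3}$ then $Z'$ commutes with none of the six $3$-cycles, so its support meets all six supports. The only such triple is $\{1,2,3\}$. Hence $\Phi$ isolates $Z$.

Let $y$ be a $K$-conjugate of $x$. By Proposition \ref{prop:isolate}(i), we may assume that both $y$ and $y^{-1}$ are linear combinations of $x$ and $x^{-1}$. We claim that $y\in k^\times Z$.

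Suppose that $p\neq 3$. The eigenvalues of $x$ are either all three cube roots of unity or the two primitive ones, and $y$ acts on the eigenspaces of $x$ by the same scalars in some order. Every such permutation has the form $\zeta\mapsto\omega\zeta^{\pm1}$, so $y=\omega x^{\pm1}$.

Suppose that $p=3$, and put $\nu=x-1$, so that $x^{-1}=1-\nu+\nu^2$. The unipotent combinations of $x$ and $x^{-1}$ are the elements
\[ y_a=1+a\nu+\tfrac12(1-a)\nu^2,\qquad a\in k.\]
Let $y=y_a$. If $\nu^2\neq 0$ then $y^{-1}$ must be $y_{-a}$. This forces $a^2=1$, so $y=x^{\pm1}$.

Finally let $\nu^2=0$, so that $y=1+a\nu$. As $y$ was arbitrary, $K$ permutes the lines spanned by the $N$-conjugates of $\nu$. Applying $\Phi$ shows that these lines correspond bijectively to the members of $\mc X$. Now $y\in K$ centralizes the alternating group on $\{4,\dots,m\}$. By comparing stabilizers in that group, $y$ sends the line of $\{1,2,4\}$ to the line of a triple $\{b,c,4\}$ with $b,c\leq 3$. So $x^{-i}y=1+(a-i)\nu$ fixes the line of $\{1,2,4\}$ for some integer $i$. Being unipotent, it commutes with $x_{124}$. As $\nu$ does not, $y=x^i$.

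\subsection{Classical groups of large rank}

Let $L$ be a classical group over $\F_q$, in characteristic $r\neq p$, whose natural module $V$ has sufficiently large dimension $m$. There is no condition on $q$. Let $Z=\{z_t\}$ be a long root subgroup. The members of $\mc X$ in $L$ are then exactly the long root subgroups. Put $F=[V,Z]$ and $c=\dim F$, so that $c=2$ for orthogonal groups and $c=1$ otherwise. In the linear case write $z_t=1+t\,v\otimes\phi$, with $v\in V$, $\phi\in V^*$ and $\phi(v)=0$.

We use characters of an abelian unipotent subgroup, as in the theory of rank of Gurevich and Howe \cite{gh}. Suppose first that $L$ is not linear. For a totally singular subspace $I$, let $A(I)$ be the abelian group generated by the long root elements $x$ with $[V,x]\leq I$. Its characters are the $\psi\circ\delta$, where $\delta$ is a quadratic, hermitian or alternating form on $I$, according as $L$ is symplectic, unitary or orthogonal. Take $I$ maximal with $F\cap I^\perp=0$, and put
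\[ A=A(I),\qquad \ell=\dim I,\qquad I_0=I\cap F^\perp.\]
Let $\mc D$ be the set of forms on $I$ that vanish on $I_0$ and have rank $2c$, that is, are non-degenerate modulo a radical of codimension $2c$.

In the linear case put $A(I)=1+\Hom(V/I,I)$, whose characters are given by bilinear forms on $I\times(V/I)^*$. Take $I$ of dimension $\ell=\lfloor m/2\rfloor$ with $v\notin I$ and $\phi(I)\neq 0$. Put $A=A(I)$ and $I_0=I\cap\ker\phi$. Let $\mc D$ be the set of forms of rank $2$ that vanish on $I_0\times(V/(I+F))^*$.

Identify $F$ with the annihilator of $I_0$ in $I^*$. The members of $\mc D$ are the sums $\sum_{i=1}^c f_i\eta_i$, with the appropriate product, where the $f_i$ are a fixed basis of $F$ and the $\eta_i\in I^*$ are independent modulo $F$. In the linear case they are instead the forms $\phi\otimes\eta+\eta'\otimes v$, with $\eta$ independent of $v$ in $V/I$ and $\eta'$ independent of $\phi$ in $I^*$. In each case the centralizer of $Z$ in a suitable Levi factor of the stabilizer of $I$ is transitive on $\mc D$. For any form $\delta$ define
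\[ \pi_\delta:M\to M,\qquad \pi_\delta(Y)=\frac1{|A|}\sum_{a\in A}\psi(-\delta(a))\,aYa^{-1}.\]

\begin{lem}\label{lem:inj}
If $\delta\in\mc D$ then the kernel of $\pi_\delta$ on $k[Z]$ is the set of scalars. Moreover, $\Omega$ is as in Lemma \ref{lem:freiman}(i) or (iii).
\end{lem}

\begin{proof}
Clearly $\pi_\delta(1)=0$. Suppose that $Y=\sum c_tz_t$ is killed by $\pi_\delta$ for one, and hence every, $\delta\in\mc D$.

The group $A'=A(I_0\oplus F)$ contains $Z$, and the forms $\chi$ occurring as its characters on $W$ are permuted by its normalizer. We may therefore choose such a $\chi$ that is non-degenerate on a subspace $J\leq I_0$. We take $\dim J=c$, except that for symplectic groups we take $\dim J=2$ whenever this is possible.

There is a subgroup $A_1=\{a_\gamma:\gamma\in\Hom(F,J)\}$ of $A$, with $a_\gamma$ acting on $F$ as $1+\gamma$. The root element $a_\gamma z_ta_\gamma^{-1}$ lies in $A'$. It acts on the $\chi$-eigenspace as $\psi(t\kappa(\gamma))$, where $\kappa(\gamma)$ is the value of $\chi$ on the basis $\{f_i+\gamma f_i\}$ of $(1+\gamma)F$. Thus $\kappa$ is a quadratic polynomial over $\F_q$. Its quadratic part $\kappa_0$ is non-degenerate: up to a scalar it is $\chi|_J$, a norm form, or the $2\times2$ determinant.

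In the linear case choose $w\in I_0$ and $\phi'\in(V/(I+F))^*$ with $\chi(w,\phi')\neq 0$, and let $A_1\cong\F_q^2$ send $(v,\phi)$ to $(v+\gamma_1w,\phi+\gamma_2\phi')$. The same statements hold, with $\kappa_0$ a multiple of $\gamma_1\gamma_2$.

Let $\kappa_0^*$ be the dual form of $\kappa_0$, and let $\mu$ be a linear form on $A_1$ with $\kappa_0^*(\mu)\neq 0$. A character of $A$ that is trivial on $C_A(Z)$ and extends $\psi\circ\mu$ has an off-diagonal block of rank $c$ (in the linear case, two non-zero off-diagonal blocks), so comes from $\mc D$. Hence the $\psi\circ\mu$-component of $Y$ under conjugation by $A_1$ is zero. Evaluating on the $\chi$-eigenspace and completing the square, we get
\[ \sum_{t\neq 0}c_t\,\psi(tb)\,G_t\,\psi(-\kappa_0^*(\mu)/t)=0.\]
Here $b$ is the value of $\kappa$ at its critical point, and $G_t=\sum_\gamma\psi(t\kappa_0(\gamma))$. The Gauss sum $G_t$ is non-zero in $k$, since $G_tG_{-t}$ is a power of $q$.

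If $\dim_{\F_q}A_1\geq 2$ then $\kappa_0^*$ takes every non-zero value. The function on $\F_q$ sending $1/t$ to $c_t\psi(tb)G_t$, and $0$ to $0$, therefore has Fourier transform supported at $0$. It is constant, so is zero. Thus $c_t=0$ for $t\neq 0$, and $Y$ is scalar. Taking $Y=0$ shows that the $z_t$ are linearly independent, so $\Omega=\F_q$.

Otherwise $L$ is symplectic, and no $\chi$ is non-degenerate on a $2$-space. Then $q$ is odd, as for even $q$ the alternating tensors in $A'$ would act trivially on $W$. Every non-zero $\chi$ has the form $\theta\lambda^2$ with $\lambda$ linear, so $\Omega$ is a union of sets $\{\theta a^2:a\in\F_q\}$, and is as claimed. Now $\kappa_0^*(\mu)\neq 0$ for all $\mu\neq 0$, so $\sum c_t\psi(t\kappa(\gamma))$ is independent of $\gamma$. This says that $Y$, as a function on $\Omega$, is constant on each of these sets. They all contain $0$, so $Y$ is scalar.
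\end{proof}

Fix $\delta\in\mc D$, and suppose that $L$ is not linear. The radical $R$ of $\delta$ is a totally singular subspace of $F^\perp$, of dimension $\ell-2c$, meeting $F$ trivially. A long root element $x$ centralizes $A(I\cap[V,x]^\perp)$. So if $\pi_\delta(x)\neq 0$ then $\delta$ vanishes on $I\cap[V,x]^\perp$. This subspace has codimension at most $c$ in $I$ and $\delta$ has rank $2c$, so it contains $R$. Therefore
\begin{equation}\label{eq:support}
\pi_\delta(x)\neq 0\quad\Longrightarrow\quad [V,x]\leq R^\perp.
\end{equation}

We claim that $g_1R+g_2R+g_3R=F^\perp$ for some $g_i\in C_L(Z)$. By Witt's theorem, $C_L(Z)$ is transitive on the totally singular subspaces of $F^\perp$ of dimension $\ell-2c$ that meet $F$ trivially. Choose two of these, $R_1$ and $R_2$, whose sum is non-degenerate, and let $V_1$ be the orthogonal complement of that sum in $F^\perp$. Then $\dim V_1\leq 3c+2$. As $m$ is large, there is an injective linear map $V_1\to R_1\oplus R_2$ that negates the form. Its graph is totally singular and meets $F$ trivially, so it extends to a suitable third subspace. This proves the claim.

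Put $\pi_i=\pi_\delta\circ g_i^{-1}$. By \eqref{eq:support}, if all three $\pi_i$ are non-zero on $k[Z']$ then $[V,Z']\leq F$, so $Z'=Z$.

In the linear case $\delta$ has a left radical $R\leq\ker\phi$ and a right radical $R'$ annihilating $v$, both of dimension at least $\ell-2$. The argument for \eqref{eq:support} shows that if $\pi_\delta(x)\neq 0$, then the axis of the transvection $x$ contains $R$ and its centre is annihilated by $R'$. The group $C_L(Z)$ is transitive on the subspaces of $\ker\phi$ of dimension $\ell-2$ not containing $v$. So, summing over the hyperplanes of $\ker\phi$, three random translates $g_iR$ fail to span $\ker\phi$ with probability $O(q^{m-3(\ell-2)})$. The dual estimate holds for $R'$. For large $m$ we can therefore choose the $g_i$ so that the $g_iR$ span $\ker\phi$ and the $g_iR'$ span the annihilator of $v$. We reach the same conclusion as before.

In all cases $\pi_1\otimes\pi_2\otimes\pi_3$ isolates $Z$, and by Lemma \ref{lem:inj} it satisfies the hypothesis of Proposition \ref{prop:isolate}(ii). That proposition and Lemma \ref{lem:freiman} show that every $K$-conjugate of $z_1$ lies in $k^\times E$.

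\subsection{Groups over large fields}

Let $L$ be any group of Lie type of bounded rank, in characteristic $r\neq p$. Let $UT$ be a Borel subgroup, and let $Z\leq Z(U)$ be the long root subgroup of the highest root $\theta$. (For Suzuki and Ree groups take $Z=Z(U)$.) Assume that $q=|Z|$ is sufficiently large. We will isolate $Z$ in degree $2$. Roots and rank refer to the $BN$-pair, and `bounded' means independently of $q$ and $W$.

We use the following standard facts (see \cite[Chapter 2]{gls}). The group $T$ acts on $Z\cong\F_q$ by field multiplications, which include all squares. In particular $\Omega$ is as in Lemma \ref{lem:freiman}(ii). The normalizer of $Z$ is a parabolic subgroup, whose unipotent radical centralizes $Z$. By the Bruhat decomposition, the members of $\mc X$ in $L$ form a bounded number of $U$-orbits, represented by $T$-invariant root subgroups $Z_\gamma$. Finally, if $\gamma'$ is not proportional to $\gamma$, then the centralizer in $T$ of the root group of $\gamma'$ induces on $Z_\gamma$ a subgroup of bounded index in $\F_q^\times$.

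Choose a simple root $\alpha$ with $(\alpha,\theta)>0$. Let $X$ be its root group, let $s\in L$ represent its reflection, and put $\beta=s(\theta)$. Write $U=QX$, where $Q$ is the unipotent radical of the corresponding minimal parabolic subgroup. Then $Q$ centralizes $Z_\beta$, and $X$ acts regularly on the $U$-orbit of $Z_\beta$. Also $X$ centralizes $Z_{-\beta}$, since $(\alpha,-\beta)>0$.

For a linear character $\xi$ of $X$ put $e_\xi=|X|^{-1}\sum_{u\in X}\xi(u)^{-1}u$, and write $e=e_1$. For $1\neq u\in X$ define $h(u)\in T$ by $s^{-1}us\in Xh(u)sX$. If $Y$ is an $X$-fixed vector in any $kL$-module then
\begin{equation}\label{eq:hecke}
|X|\,es^{-1}e_\xi sY=Y+\Gamma_\xi\,esY,\qquad\text{where}\quad\Gamma_\xi=\sum_{u\neq 1}\xi(u)^{-1}h(u)\in kT.
\end{equation}
(For $\xi=1$ this is the quadratic relation in Yokonuma's Hecke algebra \cite{yok}.) For $t\in T$ put $t^s=s^{-1}ts$ and $\xi^t(u)=\xi(t^{-1}ut)$. Since $h(tut^{-1})=t^st^{-1}h(u)$, we have $\Gamma_{\xi^t}=t^st^{-1}\Gamma_\xi$.

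\begin{lem}\label{lem:kernel}
Let $\mc K_\xi=\{Y\in k[Z]:e_\xi sY=0\}$, where $L$ acts by conjugation. Then $\mc K_\xi\neq k[Z]$. If the rank is at least $2$ then $\dim\mc K_\xi$ is bounded.
\end{lem}

\begin{proof}
We have $\mc K_{\xi^t}=t^s\mc K_\xi$. By \eqref{eq:hecke}, every element of $\mc K_\xi\cap\mc K_{\xi^t}$ is fixed by $t^st^{-1}$. Since $s$ moves $\theta$, the elements $t^st^{-1}$ induce on $Z$ a subgroup of bounded index in $\F_q^\times$. They do not all centralize $Z$, which gives the first statement.

In rank at least $2$, the group $C_T(X)$ is $s$-invariant and fixes $\xi$, so it stabilizes $\mc K_\xi$. It induces on $Z$ a subgroup of bounded index in $\F_q^\times$. Hence $\mc K_{\xi^t}=\mc K_\xi$ for all $t$ in a subgroup of bounded index in $T$. So $\mc K_\xi$ consists of functions on $\Omega$ invariant under one subgroup of bounded index in $\F_q^\times$, and has bounded dimension.
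\end{proof}

Fix $\xi\neq 1$, and extend it to $U$ trivially on $Q$. Consider the functionals $f$ on $M$ such that $f(uY)=\xi(u)f(Y)$ for all $u\in U$. They vanish on everything centralized by $X$, so on $Z_{-\beta}$ and on the other components of $E$. As $Q$ centralizes $Z_\beta$, their restrictions to $k[Z_\beta]$ are all of the functionals vanishing on $s\mc K_\xi$. Let $\mc P$ be the span of the products $f\otimes f'$, where $f$ belongs to $\xi$ and $f'$ to $\xi^{-1}$. The members of $\mc P$ are $U$-invariant functionals on $M^{\otimes 2}$.

We claim that there is a $U$-invariant functional $\Phi_1$ on $M^{\otimes 2}$ that is non-zero on $k[Z']^{\otimes 2}$ exactly when $Z'\in\mc X$ lies in the $U$-orbit of $Z_\beta$. In rank $1$ the only $U$-orbits in $L$ are those of $Z_{\pm\beta}$, so by Lemma \ref{lem:kernel} some member of $\mc P$ will do.

In higher rank, for each orbit representative $Z_\gamma$ with $\gamma\neq\pm\beta$, choose $t_\gamma\in C_T(Z_\gamma)$ whose action on $Z_\beta$ generates a subgroup of bounded index in $\F_q^\times$. Put $D=\prod_\gamma(1-t_\gamma)$. The members of $D\mc P$ are $U$-invariant, and vanish on $k[Z_\gamma]^{\otimes 2}$ for all $\gamma\neq\beta$, as well as for the other components. Each $t_\gamma$ has $O(q)$ orbits on pairs of characters of $Z_\beta$, so the kernel of $D$ on the dual of $k[Z_\beta]^{\otimes 2}$ has dimension $O(q)$. By Lemma \ref{lem:kernel}, the image of $\mc P$ in this dual has dimension at least $(q/2-O(1))^2$. So some member of $D\mc P$ is non-zero on $k[Z_\beta]^{\otimes 2}$, and the claim follows.

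Now consider the restriction map of $kL$-modules
\[ \rho:(M^{\otimes 2})^*\longrightarrow\bigoplus_{Z'\in\mc X}\bigl(k[Z']^{\otimes 2}\bigr)^*.\]
By the claim, $\rho(\Phi_1)=es\varphi$ for some non-zero $\varphi$ in the summand belonging to $Z$. As $X$ centralizes $Z$, it fixes $\varphi$. Equation \eqref{eq:hecke} with $\xi=1$ gives
\[ \varphi=(|X|es^{-1}-\Gamma_1)\,\rho(\Phi_1).\]
Hence $\varphi=\rho(\Phi)$ for some $\Phi$, and this $\Phi$ isolates $Z$ in degree $2$. Proposition \ref{prop:isolate}(i), with $i=1,2$, and Lemma \ref{lem:freiman}(ii) show that every $K$-conjugate of an element of $Z$ lies in $k^\times E$.

\subsection{The remaining groups}

The lower bounds on $m$ and $q$ above do not depend on $k$ or $W$. By the classification of finite simple groups, the simple groups not yet covered form a finite set $\mc F$. This proves Theorem \ref{thm:main}(i).

Let $L/Z(L)\in\mc F$, so that $|L|$ is bounded. Choose non-commuting elements $x,a\in L$, and let $Z=L\cap k^\times x$. For each other member $Z'$ of $\mc X$ in $L$, choose a functional on $M$ that vanishes on $Z'$ but not on $x$. The tensor product of these functionals with the map $Y\mapsto aYa^{-1}-Y$ isolates $Z$ in degree at most $|L|$. If $d>|L|$, then Proposition \ref{prop:isolate}(i) shows that every $K$-conjugate of $x$ lies in $k^\times E$. Taking $d_0$ greater than all of these orders proves Theorem \ref{thm:main}(ii).

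\section{From quasisimple to primitive}\label{sec:prim}

Corollary \ref{cor:quasi}(i) is Theorem \ref{thm:main} with $E=L$, because the centralizer of an irreducible subgroup consists of scalars.

For Corollary \ref{cor:quasi}(ii), Steinberg's theorems give $W=W_1\otimes\dots\otimes W_j$, where $L$ acts on $W_i$ through a simple algebraic group $X_i\leq\SL(W_i)$, and $W_i$ is a twist of a restricted module. As $p\geq 5$, it is tensor indecomposable for $X_i$ by \cite[(1.6)]{seitz}. The subspaces $\End(W_i)$ and $\Lie(X_i)$ of $M$ are $L$-invariant. So $L^{(1)}$ lies in $\GL(W_1)\otimes\dots\otimes\GL(W_j)$ and normalizes each $\Lie(X_i)$.

Let $Y$ be the derived subgroup of the identity component of the normalizer of $\Lie(X_i)$ in $\GL(W_i)$. It contains $X_i$, so it is irreducible and tensor indecomposable, and hence simple. Now $\Lie(X_i)$ is a $Y$-invariant subalgebra of $\Lie(Y)$ with non-zero nilpotent elements. Since $p\geq 5$, it contains every root space, and so has codimension at most $1$. A proper reductive subgroup of a simple group has codimension at least $2$. Thus $Y=X_i$, and $L^{(1)}$ normalizes $X_i$, as required.

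Finally, let $H$ be as in Corollary \ref{cor:prim}. Theorem \ref{thm:main} shows that $H^{(d)}$ normalizes the product of the components of $H$, for the stated values of $d$. It remains to deal with the Fitting subgroup $F(H)$.

By primitivity every abelian normal subgroup of $H$ is scalar, so $F(H)$ has class at most $2$ and scalar centre. Coset representatives $x_1,\dots,x_n$ for this centre are eigenvectors for the conjugation action of $F(H)$, with distinct characters, and are therefore linearly independent. The span of the $x_i\otimes x_i$ is $H$-invariant. So if $y$ is an $H^{(d)}$-conjugate of some $x_i$, then $y\otimes y=\sum c_ix_i\otimes x_i$. The left-hand side has rank $1$, so exactly one $c_i$ is non-zero, and $y\in k^\times F(H)$. Hence $H^{(d)}$ normalizes $k^\times F(H)$, and Corollary \ref{cor:prim} follows.

\end{document}
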